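\documentclass[preprint,12pt,fleqn]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newcommand{\J}{\mathrm{J}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\begin{frontmatter}

\title{Lax representations with arbitrarily many non-removable
parameters for the magnetohydrodynamics equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every monic real polynomial $L$ we assign Lax representations for the
reduced magnetohydrodynamics equations ({\sc rmhd}) and for the full
three-dimensional equations of ideal magnetohydrodynamics, incompressible or
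barotropic. The number of auxiliary functions does not depend on $L$. We prove
that the covering assigned to $L$ admits a morphism to the covering assigned to
$M$, even locally, if and only if $L$ divides $M$. Hence all the coefficients of
$L$ are independent non-removable parameters. For two-dimensional ideal
magnetohydrodynamics we obtain a Lax representation with three non-removable
arbitrary functions. This settles a problem posed by Morozov on the parameters
of his four-parameter Lax representation.
\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper deals with three models of an ideal plasma. The first is the system
of reduced magnetohydrodynamics ({\sc rmhd})
\begin{equation}
\left\{
\begin{array}{l}
\Delta u_t-\Delta v_z-\J(u,\Delta u)+\J(v,\Delta v)=0,\\
v_t-u_z-\J(u,v)=0,
\end{array}
\right.
\label{RMHD}
\end{equation}
with $\Delta=\partial_x^2+\partial_y^2$ and $\J(f,g)=f_x\,g_y-f_y\,g_x$. It goes
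back to \cite{KP,Strauss}; see \cite{MH} for its Hamiltonian structure and
\cite{GSTVY} for its symmetries and conservation laws. The second is the full
three-dimensional system ({\sc mhd}). It consists of the kinematic equations
\begin{equation}
\rho_t+\dv(\rho\,U)=0,\qquad B_t=\curl(U\times B),\qquad \dv B=0
\label{kinematic}
\end{equation}
and the momentum equation
\begin{equation}
U_t+(U\cdot\nabla)\,U+\nabla H-\rho^{-1}\,(\curl B)\times B=0.
\label{momentum}
\end{equation}
Here either $H$ is a given function of the density $\rho>0$ (the barotropic
case), or $\rho=1$ and $H$ is the unknown pressure (the incompressible case).
The third model, two-dimensional ideal magnetohydrodynamics ({\sc imhd}), is
system \eqref{RMHD} with $u_z=v_z=0$.

Lax pairs for the Euler equations of an ideal fluid appeared in
\cite{Li,LiYurov}. Morozov generalized them by means of the outer derivation of
the algebra of volume-preserving vector fields \cite{MEuler,MEH}, and recently
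treated an extension of the Navier--Stokes equations in the same way \cite{MNS}.
For {\sc rmhd} he found in \cite{M} the Lax representation
\begin{equation}
\left\{
\begin{array}{lcl}
s_t&=&\J(u,s)+\Delta v+\lambda\,\E(u),\\
s_z&=&\J(v,s)+\Delta u+\lambda\,\E(v),
\end{array}
\right.
\label{first_covering}
\end{equation}
where $\E(f)=x\,f_x+y\,f_y-2\,f$. It has one non-removable parameter $\lambda$,
which a scaling symmetry of \eqref{RMHD} reduces to $0$ or $\pm1$. The same paper
gives two further Lax representations for {\sc rmhd} and a four-parameter one for
{\sc imhd}. It leaves open whether the parameters of the latter are non-removable
in the generic case. Variational Poisson structures are the subject of the
subsequent article \cite{MJournal}. We have not had access to its text, and all
our comparisons refer to the preprint \cite{M}.

We strengthen these results in three directions. In Section \ref{sec_RMHD} we
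construct, for every $N$, a Lax representation for {\sc rmhd} with two auxiliary
functions and $N$ independent non-removable parameters. They are the coefficients
of a monic polynomial $L$, and the Lie symmetries of {\sc rmhd} do not change
them. We also determine exactly when one covering of the family maps to another.
In Section \ref{sec_MHD} we carry the construction and the classification over
to the full system \eqref{kinematic}, \eqref{momentum}. As far as we know, no Lax
representation with a non-removable parameter has been given for this system
before. In Section \ref{sec_IMHD} we find a family for {\sc imhd} with three
non-removable functions and solve the open problem of \cite{M}.

The construction combines two known ingredients. One is a frozen-in vector field
$V$ of constant nonzero divergence. Such a field underlies the coverings of
\cite{M,MEuler,MEH} and is written out explicitly in \cite{MNS}. The other is a
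potential for the momentum equation. For {\sc rmhd} this is the function $s$ in
\eqref{first_covering} with $\lambda=0$. For {\sc mhd} it is the set of
Clebsch-type variables of Zakharov and Kuznetsov \cite{ZK}, see also
\cite{VM,Kats}. We apply the operator $L(V)$ to the potential and keep only the
result. The main task is to show that $L$ can be recovered from the covering so
obtained. The customary argument with a symmetry that does not lift
\cite[\S\S~3.2, 3.6]{KV} is not available for this, see Proposition
\ref{prop_lift}. Instead, we vary a solution in the middle of a magnetic line and
compare the pseudopotentials at its ends.

\section{Preliminaries and notation}

We work locally and use the language of differential coverings \cite{KV,VK}. A
point of the infinite prolongation $\mathcal{E}$ of an equation is a formal power
series solution centred at a point of the space of independent variables.

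Each auxiliary system below consists of transport equations, which give the
$t$-derivatives of the auxiliary functions ({\it pseudopotentials}), and of {\it
constraints}, which contain no $t$-derivatives. The system is {\it compatible}
for given physical fields if the transport equations preserve the constraints. It
is a {\it Lax representation} if it is compatible for all solutions to
$\mathcal{E}$. The infinite prolongation $\tilde{\mathcal{E}}$ of the joint
system is then a covering of $\mathcal{E}$. Its fibre coordinates are the Taylor
coefficients of the pseudopotentials that the system leaves free.

Let $\tilde{\mathcal{E}}_1$, $\tilde{\mathcal{E}}_2$ be coverings of
$\mathcal{E}$, and let $\OO\subseteq\tilde{\mathcal{E}}_1$ be open and non-empty.
A {\it local morphism} is a smooth map $\OO\to\tilde{\mathcal{E}}_2$ over the
identity of $\mathcal{E}$ that preserves the extended total derivatives. Thus it
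expresses the pseudopotentials of the second system through the independent
variables and finitely many derivatives of the physical fields and of the
pseudopotentials of the first system, and it takes solutions to solutions. No
linearity and no bound on the order are assumed. A {\it morphism} is a local
morphism with $\OO=\tilde{\mathcal{E}}_1$. A (local) {\it equivalence} is an
invertible (local) morphism. Parameters are {\it non-removable} if their distinct
values give inequivalent coverings.

For {\sc rmhd} we put
\[
\ad_f=\J(f,\cdot),\qquad \DD=\partial_t-\ad_u,\qquad \BB=\partial_z-\ad_v .
\]
For {\sc imhd} we drop $\partial_z$ from $\BB$, and for {\sc mhd} we put
$b=B/\rho$. A {\it magnetic line} is an integral curve of $\BB$, respectively of
$b$, at a fixed time $t=t_0$. We always work on the open set where this vector
field does not vanish.

Let $\gamma$ be a compact arc of a magnetic line. Take spatial coordinates
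$(c,\eta)$ in which $\gamma=\{\eta=0,\ c\in I\}$. Here $\eta=(\eta_1,\eta_2)$, or
$\eta=\eta_1$ for {\sc imhd}, and for {\sc rmhd} we take $c=z$. A {\it solution
along $\gamma$} is a solution to the joint system with components in
$C^\infty(I)[[t-t_0,\eta]]$. It defines a curve $I\to\tilde{\mathcal{E}}$. If the
curve lies in $\OO$, a local morphism takes it to a solution along $\gamma$ of
the second system with the same physical fields. {\it Initial data along
$\gamma$} are values in $C^\infty(I)[[\eta]]$ of all the unknowns except $H$ that
satisfy the constraints. For {\sc mhd} we count $\dv B=0$ among the constraints,
and also $\dv U=0$ in the incompressible case.

We will need to solve the Poisson equation
\begin{equation}
\Delta\psi=f,\qquad f\in C^\infty(I)[[\eta]],
\label{Poisson}
\end{equation}
where for {\sc mhd} the Laplacian is three-dimensional. The coefficient of
$\partial_{\eta_1}^2$ in $\Delta$ does not vanish. Expanding in powers of
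$\eta_1$, we see that \eqref{Poisson} has a unique formal solution with
prescribed Cauchy data $\psi$, $\psi_{\eta_1}$ at $\eta_1=0$. Each coefficient of
$\psi$ is a differential expression in finitely many coefficients of $f$ and of
the Cauchy data. So this solution is {\it local in $c$}: on an open subinterval
of $I$ it depends only on the data on that subinterval.

The next lemma applies to all the Lax representations of Theorems
\ref{thm_RMHD_Lax}, \ref{thm_MHD_Lax}, and \ref{thm_IMHD_Lax}. The proofs of
these theorems do not use it.

\begin{lemma}
\label{lemma_variation}
Let a local morphism be defined on $\OO$, and let $\theta\in\OO$.

{\rm (i)} There is a solution along an arc of a magnetic line that passes through
$\theta$ and lies in $\OO$.

{\rm (ii)} Let its initial data be the member $\varepsilon=0$ of a smooth family
of initial data, where the arc and the coordinates may also depend on
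$\varepsilon$. Suppose that nothing depends on $\varepsilon$ for $c$ outside a
compact subset $K$ of the interior of $I$. Then for small $\varepsilon$ these
data extend to solutions in $\OO$ whose images under the morphism do not depend
on $\varepsilon$ for $c\notin K$.
\end{lemma}
\noindent
Proof. Initial data extend to a solution by recursion on the powers of $t-t_0$.
At each step the new coefficients are differential expressions in the previous
ones, with at most one exception. For {\sc rmhd} and {\sc imhd} the new
coefficient of $u$ is found from an equation of the form \eqref{Poisson}. For
incompressible {\sc mhd} the same holds for the coefficient of $H$, by the
equation $\Delta H=\dv((\curl B)\times B-(U\cdot\nabla)\,U)$. The Cauchy data in
these equations are arbitrary. The constraints persist: those on the physical
fields have zero $t$-derivatives, and the residuals of the others are annihilated
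by the transport operator, as the proofs of the three theorems show.

(i) By Borel's lemma, choose smooth physical fields at $t=t_0$ with the Taylor
series prescribed by $\theta$. Solenoidal fields are chosen through their vector
potentials. Let $\gamma$ be an arc of the magnetic line through the base point of
$\theta$. The constraints on the pseudopotentials form a triangular system of
linear ordinary differential equations along the magnetic lines. We solve it with
the values on a transversal prescribed by $\theta$. (In Section \ref{sec_MHD} the
function $\phi$ is chosen freely with the prescribed Taylor series, and the
condition $\dv(\rho\,V)=\rho$ propagates from the transversal.) Now extend in
$t$, using Cauchy data with the Taylor series prescribed by $\theta$. The
resulting solution passes through $\theta$, and it lies in $\OO$ once $\gamma$ is
shortened.

(ii) Use the same Cauchy data for all $\varepsilon$. Every step of the recursion
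is smooth in $\varepsilon$ and local in $c$. Hence the curves in
$\tilde{\mathcal{E}}_1$ do not depend on $\varepsilon$ outside $K$, and for small
$\varepsilon$ they lie in $\OO$ because $I$ is compact. Equal points have equal
images.
\hfill $\Box$

\vskip 7pt
The second lemma recovers a polynomial from the kernel of a differential
operator.

\begin{lemma}
\label{lemma_kernel}
Let $Y$ and $Z$ be formal vector fields at the origin of $\mathbb{R}^2$ with the
same constant divergence $\delta\neq0$, and let $Y(0)\neq0$. Let
$L,M\in\mathbb{R}[\xi]$ be monic. Suppose that $M(Z)\,h$ is a constant for every
formal series $h$ with $L(Y)\,h=0$. Then $L$ divides $M$.
\end{lemma}
\noindent
Proof. We may assume that $\deg L\ge1$ and, by linearity, allow complex $h$.
Choose formal coordinates $(\tau,\zeta)$ with $Y=\partial_\tau$. Let $\kappa$ be
a root of $L$ of multiplicity $r$.

For every $n\in\mathbb{R}$ the series $h=\mathrm{e}^{\kappa\tau+n\zeta}$ lies in
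$\ker L(Y)$, so $h^{-1}Z\,M(Z)\,h=0$. The left-hand side is a polynomial in $n$,
in which the coefficient of $n^{1+\deg M}$ is $Z(\zeta)^{1+\deg M}$. Therefore
$Z(\zeta)=0$, that is, $Z=f\,Y$. If $h\in\ker L(Y)$, then also
$\zeta\,h\in\ker L(Y)$, so $\zeta\,M(Z)\,h$ is a constant. Hence $M(Z)\,h=0$ on
$\ker L(Y)$.

The condition on the divergences reads $f_\tau+\delta\,f=\delta$, whence
$f=1+C(\zeta)\,\mathrm{e}^{-\delta\tau}$. Put $\zeta=0$. For $0\le j<r$ we get
\[
0=M(Z)(\tau^j\,\mathrm{e}^{\kappa\tau})
=M(\partial_\tau)(\tau^j\,\mathrm{e}^{\kappa\tau})
+\sum_{i=1}^{\deg M}P_i(\tau)\,\mathrm{e}^{(\kappa-i\delta)\tau}
\]
with some polynomials $P_i$. Nonzero quasi-polynomials with distinct exponents
are linearly independent, and so are their Taylor series. Thus
$M(\partial_\tau)(\tau^j\,\mathrm{e}^{\kappa\tau})=0$ for all $j<r$, and $\kappa$
is a root of $M$ of multiplicity at least $r$.
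\hfill $\Box$

\vskip 7pt
Below, $\chi$ denotes a smooth function with compact support in the interior of
$I$ and with $\int_I\chi\,dc=1$.

\section{A polynomial family of Lax representations for RMHD}
\label{sec_RMHD}

The left-hand sides of \eqref{RMHD} are $F_1=\DD\Delta u-\BB\Delta v$ and
$F_2=v_t-u_z-\J(u,v)$. The Jacobi identity and the relation
\begin{equation}
\E(\J(f,g))=\J(\E(f),g)+\J(f,\E(g))
\label{derivation}
\end{equation}
give
\begin{equation}
[\DD,\BB]=-\ad_{F_2},\qquad \DD\,\E(v)-\BB\,\E(u)=\E(F_2).
\label{commutator}
\end{equation}
With a function $p$ we associate the vector field
\[
V=(x+p_y)\,\partial_x+(y-p_x)\,\partial_y
\]
of divergence $2$. We have $(V-2)f=\E(f)+\J(f,p)$, and \eqref{derivation} implies
\begin{equation}
[V,\ad_f]=\ad_{(V-2)f}.
\label{V_ad}
\end{equation}
Since $V_t=-\ad_{p_t}$ and $V_z=-\ad_{p_z}$, it follows that
\begin{equation}
[\DD,V]=\ad_{\E(u)-\DD p},\qquad [\BB,V]=\ad_{\E(v)-\BB p}.
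\label{V_commutes}
\end{equation}

\begin{theorem}
\label{thm_RMHD_Lax}
For every monic polynomial $L\in\mathbb{R}[\xi]$ the system
\begin{equation}
\left\{
\begin{array}{lcl}
p_t&=&\J(u,p)+\E(u),\\
p_z&=&\J(v,p)+\E(v),\\
q_t&=&\J(u,q)+L(V)\,\Delta v,\\
q_z&=&\J(v,q)+L(V)\,\Delta u
\end{array}
\right.
\label{RMHD_covering}
\end{equation}
is a Lax representation for {\sc rmhd}. If $L(0)\neq0$, it is compatible only for
solutions to {\sc rmhd}.
\end{theorem}
\noindent
Proof. Let the first and the third equations hold, and put $C_1=\BB p-\E(v)$,
$C_2=\BB q-L(V)\,\Delta u$. By \eqref{commutator},
\[
\DD C_1=-\J(F_2,p)-\E(F_2)=-(V-2)\,F_2 .
\]
When $C_1=0$, the field $V$ commutes with $\DD$ and $\BB$ by \eqref{V_commutes},
and then
\[
\DD C_2=-\J(F_2,q)-L(V)\,F_1 .
\]
So the constraints $C_1=C_2=0$ are preserved when $F_1=F_2=0$.

Conversely, let the system be compatible. At any given point we can choose $p_x$
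and $p_y$ so that $V$ vanishes there. The first identity then gives $F_2=0$ at
this point, hence everywhere. After that the second one gives $L(0)\,F_1=0$.
\hfill $\Box$

\vskip 7pt
Denote the covering \eqref{RMHD_covering} by $\varpi_L$. The covering $\varpi_1$
maps to \eqref{first_covering} for every $\lambda$, by $s=q+\lambda\,p$. The
covering $\varpi_{\xi-2}$ is, up to the signs of $p$ and $q$, the parameter-free
third Lax representation of \cite[system (13)]{M}. The main result for {\sc rmhd}
is the following.

\begin{theorem}
\label{thm_RMHD_class}
Let $L$ and $M$ be monic. If $L$ divides $M$, there is a morphism from $\varpi_L$
to $\varpi_M$. Otherwise there is no local morphism from $\varpi_L$ to
$\varpi_M$. In particular, these coverings are locally equivalent only when
$L=M$, so all $N$ parameters in $L=\xi^N+\lambda_1\,\xi^{N-1}+\dots+\lambda_N$
are non-removable.
\end{theorem}
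\noindent
Proof. If $M=R\,L$, then $(p,q)\mapsto(p,R(V)\,q)$ is a morphism, because $V$
commutes with $\DD$ and $\BB$.

Now let a local morphism be defined on $\OO$. Since $p_x$ and $p_y$ are fibre
coordinates, $\OO$ contains a point $\theta$ at which $V\neq0$. Let
$(t_0,x_0,y_0,z_0)$ be its base point. Take a solution through $\theta$ as in
Lemma \ref{lemma_variation}\,(i). All the formulas below are written at $t=t_0$.

Put $c=z$, and let $\eta_1$, $\eta_2$ be the first integrals of $\BB$ equal to
$x-x_0$, $y-y_0$ at $z=z_0$. Then $\BB=\partial_c$. The field $V$ annihilates $c$
and commutes with $\partial_c$. Thus it is a formal vector field in $\eta$ alone,
with divergence $2$ and $V(0)\neq0$.

Let $h\in\mathbb{R}[[\eta]]$ satisfy $L(V)\,h=0$. Let $\psi$ solve
$\Delta\psi=\chi(c)\,h(\eta)$ with zero Cauchy data, so that $\psi$ vanishes
outside the support of $\chi$. Replace $u$ by $u+\varepsilon\,\psi$ and keep $v$,
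$p$, $q$. The constraints still hold, because
\[
L(V)\,\Delta\psi=\chi\,L(V)\,h=0 .
\]
By Lemma \ref{lemma_variation}\,(ii), the morphism yields pseudopotentials
$\tilde p_\varepsilon$, $\tilde q_\varepsilon$ of $\varpi_M$ for the fields
$u+\varepsilon\,\psi$, $v$, and they do not depend on $\varepsilon$ near the ends
of $I$.

The equation $\partial_c\,\tilde p_\varepsilon=\E(v)$ shows that
$\tilde p_\varepsilon=\tilde p_0$ on the whole of $I$. The associated field
$\tilde V$ is again a formal vector field in $\eta$ with divergence $2$. The last
equation of $\varpi_M$ gives
\[
\partial_c\,(\tilde q_\varepsilon-\tilde q_0)=\varepsilon\,\chi(c)\,M(\tilde V)\,h .
\]
Integrating over $I$, we get $M(\tilde V)\,h=0$. The field $\tilde V$ belongs to
the image of the unperturbed solution, so it does not depend on $h$. By Lemma
\ref{lemma_kernel}, $L$ divides $M$.
\hfill $\Box$

\vskip 7pt
Unlike $\lambda$ in \eqref{first_covering}, the parameters $\lambda_i$ cannot be
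inserted or normalized by the flows of Lie symmetries.

\begin{proposition}
\label{prop_lift}
Every infinitesimal Lie symmetry of {\sc rmhd} lifts to a symmetry of system
\eqref{RMHD_covering}.
\end{proposition}
\noindent
Proof. According to \cite[\S~4]{M}, the symmetry algebra is spanned by the
scaling $W=x\,\partial_x+y\,\partial_y+2\,u\,\partial_u+2\,v\,\partial_v$ and by
generators of the form $(\dot u,\dot v)=(\DD\psi_1,\BB\psi_1)$, where the
functions $\psi_1$, $\psi_2$ on $\mathcal{E}$ satisfy
\[
\Delta\dot v=\J(\psi_1,\Delta v)+\DD\psi_2,\qquad
\Delta\dot u=\J(\psi_1,\Delta u)+\BB\psi_2 .
\]
The flow of $W+2\,p\,\partial_p$ preserves $\DD$, $\BB$, $V$, $\Delta u$,
$\Delta v$ and the first two equations of \eqref{RMHD_covering}, so it lifts $W$.
For the other generators put
\[
\dot p=(V-2)\,\psi_1,\qquad \dot q=\J(\psi_1,q)+L(V)\,\psi_2 .
\]
The linearized equations for $p$ are $\DD\dot p=(V-2)\,\dot u$ and
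$\BB\dot p=(V-2)\,\dot v$. They hold since $V$ commutes with $\DD$ and $\BB$.
Each of the operators $A=\DD,\BB,V$ has the variation $[\ad_{\psi_1},A]$; for $V$
this follows from \eqref{V_ad}. Hence the variation of $\DD q-L(V)\,\Delta v$ is
$\ad_{\psi_1}(\DD q-L(V)\,\Delta v)=0$. The same computation applies to
$\BB q-L(V)\,\Delta u$.
\hfill $\Box$

\vskip 5pt
\noindent
{\sc Remark}. Several parameters cannot be obtained by joining copies of
\eqref{first_covering}. Let $s_i$ solve \eqref{first_covering} with
$\lambda=a_i$, where $a_1\neq a_2$. In the variables $p=(s_1-s_2)/(a_1-a_2)$,
$q=s_1-a_1\,p$, and $s_i-q-a_i\,p$ for $i\ge3$, the joint system contains no
parameters.
\hfill $\diamond$

\vskip 5pt
\noindent
{\sc Remark}. The second Lax representation of \cite[system (9)]{M}, with the
misprint $\E(u)$ in its last equation corrected to $\E(v)$, is
\[
\DD p=\BB p=0,\quad \DD q=\J(\Delta v+\lambda\,\E(u),p),\quad
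\BB q=\J(\Delta u+\lambda\,\E(v),p).
\]
Here \eqref{derivation} gives $\DD\,\E(p)=\J(\E(u),p)$ and
$\BB\,\E(p)=\J(\E(v),p)$. So the equivalence $q\mapsto q-\lambda\,\E(p)$ removes
$\lambda$ from this system and from its two-dimensional reduction, contrary to
what is stated about them in \cite[Theorems 3.2, 5.1]{M}. This does not affect
system \eqref{first_covering}.
\hfill $\diamond$

\section{Lax representations for the full three-dimensional equations}
\label{sec_MHD}

In this section $\LL_X$ is the Lie derivative along a spatial vector field $X$,
$X^\flat$ is the corresponding 1-form, $d$ is the spatial exterior derivative,
and
\[
\DD=\partial_t+\LL_U,\qquad \nu=\rho\,dx\wedge dy\wedge dz,\qquad
\Pi=\tfrac12\,|U|^2-H-\rho^{-1}|B|^2 .
\]
Equations \eqref{kinematic} have the familiar frozen-in form
\begin{equation}
\DD\nu=0,\qquad \DD b=0,\qquad \LL_b\,\nu=0 .
\label{frozen}
\end{equation}
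We have $\DD U^\flat=(U_t+(U\cdot\nabla)\,U)^\flat+\frac12\,d|U|^2$ and
$\LL_bB^\flat=((\curl B)\times b)^\flat+d(b\cdot B)$. So the left-hand side of
\eqref{momentum} corresponds to the 1-form
\[
F=\DD U^\flat-\LL_bB^\flat-d\Pi .
\]
Since $b\neq0$ preserves $\nu$, near any point at a fixed time there are
coordinates $(\eta_1,\eta_2,c)$ centred at this point with
\begin{equation}
b=\partial_c,\qquad \nu=d\eta_1\wedge d\eta_2\wedge dc .
\label{coordinates}
\end{equation}

The first pseudopotential is now a vector field $V$ subject to
\begin{equation}
V_t+[U,V]=0,\qquad [b,V]=0,\qquad \dv(\rho\,V)=\rho .
\label{V_system}
\end{equation}
We complete \eqref{V_system} in one of two ways: by the system
\begin{equation}
\left\{
\begin{array}{rcl}
\DD m&=&L(\LL_V)\,B^\flat,\\
\DD\phi&=&L(V)\,\Pi,\\
\LL_b\,m+d\phi&=&L(\LL_V)\,U^\flat
\end{array}
\right.
\label{velocity_form}
\end{equation}
for a 1-form $m$ and a function $\phi$, or by the system
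\begin{equation}
\left\{
\begin{array}{rcl}
\DD\sigma&=&L(\LL_V)\,dB^\flat,\\
\LL_b\,\sigma&=&L(\LL_V)\,dU^\flat
\end{array}
\right.
\label{vorticity_form}
\end{equation}
for a 2-form $\sigma$. A solution to \eqref{velocity_form} gives the solution
$\sigma=dm$ to \eqref{vorticity_form}. For $L=1$ the last equation of
\eqref{velocity_form} reads $U=\nabla(\phi+b\cdot m)-b\times\curl m$ in vector
notation, which is the representation of \cite{ZK}.

\begin{theorem}
\label{thm_MHD_Lax}
For every monic $L$, both \eqref{V_system}, \eqref{velocity_form} and
\eqref{V_system}, \eqref{vorticity_form} are Lax representations for barotropic
and for incompressible {\sc mhd}. Conversely, let \eqref{kinematic} hold. If
$L(0)\neq0$, the compatibility of the first system implies \eqref{momentum}. If
$L(1)\neq0$, the compatibility of the second one implies the curl of
\eqref{momentum}.
\end{theorem}
\noindent
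Proof. By \eqref{frozen} and $\DD V=0$, the operator $\DD$ annihilates $[b,V]$
and $\LL_V\nu-\nu$. So \eqref{V_system} is compatible, and on its solutions the
operators $\DD$, $\LL_b$, $\LL_V$, $d$ commute pairwise. The transport equations
then give
\[
\DD\left(\LL_b\,m+d\phi-L(\LL_V)\,U^\flat\right)=-L(\LL_V)\,F,
\]
\[
\DD\left(\LL_b\,\sigma-L(\LL_V)\,dU^\flat\right)=-L(\LL_V)\,dF .
\]
This proves the first assertion.

For the converse, fix a point and an instant. In coordinates \eqref{coordinates}
take the initial value
$V=\alpha\,\eta_1\,\partial_{\eta_1}+(1-\alpha)\,\eta_2\,\partial_{\eta_2}$, where
$L(\alpha)\,L(1-\alpha)\neq0$. It satisfies the constraints and vanishes at the
point. There $\LL_V$ acts algebraically, with the eigenvalues $\alpha$,
$1-\alpha$, $0$ on 1-forms and $\alpha$, $1-\alpha$, $1$ on 2-forms. Under the
stated assumptions $L(\LL_V)$ is invertible at the point. So $F=0$, respectively
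$dF=0$.
\hfill $\Box$

\vskip 7pt
For example, let $\rho=1$, $L=\xi-1-\lambda$, and $\sigma=i_Q\,\nu$. Since
$\LL_V(i_X\nu)=i_{[V,X]+X}\,\nu$, the second representation becomes the linear
inhomogeneous system
\[
\left\{
\begin{array}{l}
V_t+[U,V]=0,\qquad [B,V]=0,\qquad \dv V=1,\\
Q_t+[U,Q]=[V,\curl B]-\lambda\,\curl B,\\
{}[B,Q]=[V,\curl U]-\lambda\,\curl U .
\end{array}
\right.
\]
Its parameter $\lambda$ is non-removable by the next theorem.

\begin{theorem}
\label{thm_MHD_class}
Consider either of the two families of Theorem \ref{thm_MHD_Lax}, in the
barotropic or in the incompressible case. If $L$ divides $M$, there is a morphism
from the covering with the polynomial $L$ to the covering with the polynomial
$M$. Otherwise there is no such local morphism. In particular, all the
coefficients of $L$ are non-removable.
\end{theorem}
\noindent
Proof. If $M=R\,L$, we keep $V$ and apply $R(\LL_V)$ to $m$ and $\phi$, or to
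$\sigma$.

Now let a local morphism be defined on $\OO$. The value of $V$ at a point is
free, so $\OO$ contains a point $\theta$ with $V\times b\neq0$. Take a solution
through $\theta$ as in Lemma \ref{lemma_variation}\,(i), and work at $t=t_0$ in
coordinates \eqref{coordinates}. The constraints in \eqref{V_system} say that
$V=Y+w(\eta)\,\partial_c$, where $Y$ is a formal vector field in $\eta$ with
divergence $1$. We have $Y(0)\neq0$, so there is a series $k(\eta)$ with
$Y(k)=-w$ and $k(0)=0$. The change $c\mapsto c+k(\eta)$ preserves
\eqref{coordinates} and the ring $C^\infty(I)[[\eta]]$, and it is local in $c$.
After this change $V=Y$.

Let $h\in\mathbb{R}[[\eta]]$ satisfy $L(Y)\,h=0$. In the barotropic case put
$\psi=0$. In the incompressible case let $\psi$ solve
$\Delta\psi=-\dv(\chi\,h\,\nabla c)$ with zero Cauchy data. In both cases $\psi$
vanishes outside the support of $\chi$. Make the variation
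\[
U^\flat\mapsto U^\flat+\varepsilon\,(\chi(c)\,h(\eta)\,dc+d\psi),\qquad
\phi\mapsto\phi+\varepsilon\,L(V)\,\psi,
\]
and keep $\rho$, $B$, $V$, $m$, $\sigma$. Since $V(c)=0$, we have
$L(\LL_V)(\chi\,h\,dc)=\chi\,(L(Y)\,h)\,dc=0$. Therefore all the constraints
still hold, including $\dv U=0$ in the incompressible case.

Apply Lemma \ref{lemma_variation}\,(ii). Let $\tilde V_\varepsilon$ and
$\tilde\sigma_\varepsilon$ belong to the image, where
$\tilde\sigma_\varepsilon=d\tilde m_\varepsilon$ for the first family. They do
not depend on $\varepsilon$ near the ends of $I$. The components of
$\tilde V_\varepsilon$ do not depend on $c$. Hence on the whole of $I$ we have
$\tilde V_\varepsilon=\tilde V=Z+\tilde w(\eta)\,\partial_c$, where $Z$ is a
formal vector field in $\eta$ with divergence $1$, independent of $\varepsilon$
and $h$. The constraint in \eqref{vorticity_form} gives
\[
\LL_{\partial_c}(\tilde\sigma_\varepsilon-\tilde\sigma_0)
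=\varepsilon\,M(\LL_{\tilde V})(\chi\,dh\wedge dc).
\]
Integrate each component over $I$. The left-hand side gives zero. The
coefficients of the operator $M(\LL_{\tilde V})$ do not depend on $c$, so the
terms with derivatives of $\chi$ also give zero. We are left with
$M(\LL_{\tilde V})(dh\wedge dc)=0$. The contraction with $b=\partial_c$ commutes
with $\LL_{\tilde V}$, and it yields $d\,(M(Z)\,h)=0$. By Lemma
\ref{lemma_kernel}, $L$ divides $M$.
\hfill $\Box$

\section{The two-dimensional ideal magnetohydrodynamics equations}
\label{sec_IMHD}

We return to the notation of Section \ref{sec_RMHD}, now with $\BB=-\ad_v$. Then
{\sc imhd} reads $\DD v=0$, $\DD\Delta u=\BB\Delta v$. Functions of $v$ are
annihilated by both $\DD$ and $\BB$, so they can serve as parameters. Functions
of the vorticity play the same role for the Euler equation in \cite{MEuler}.

\begin{theorem}
\label{thm_IMHD_Lax}
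For arbitrary smooth functions $G_1$, $G_2$, $G_3$ of $v$ the system
\begin{equation}
\left\{
\begin{array}{lcl}
p_t&=&\J(u,p)+\E(u),\\
0&=&V(v)-G_1,\\
q_t&=&\J(u,q)+(V-G_2)\,\Delta v,\\
0&=&\J(v,q)+(V+2-G_1'-G_2)\,\Delta u+G_3
\end{array}
\right.
\label{IMHD_covering}
\end{equation}
is a Lax representation for {\sc imhd}.
\end{theorem}
\noindent
Proof. The first equation gives $[\DD,V]=0$, so $\DD(V(v)-G_1)=0$. The second
equation and \eqref{V_ad} give
\begin{equation}
[\BB,V]=\ad_{G_1-2v}=(2-G_1')\,\BB .
\label{BV}
\end{equation}
Applying $\DD$ to the right-hand side of the fourth equation, we get
\[
-\BB\,(V-G_2)\,\Delta v+(V+2-G_1'-G_2)\,\BB\,\Delta v,
\]
which vanishes by \eqref{BV}.
\hfill $\Box$

\begin{theorem}
\label{thm_IMHD_class}
Suppose that a local morphism, defined on $\OO$, maps the covering
\eqref{IMHD_covering} with the functions $G_i$ to the covering with the functions
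$\tilde G_i$. Let $v_0$ be a value of $v$ on $\OO$ with $G_1(v_0)\neq0$. Then
$\tilde G_i(v_0)=G_i(v_0)$ for $i=1,2,3$.
\end{theorem}
\noindent
Proof. As $\OO$ is open, it contains a point with $v=v_0$ and $v_x\neq0$. Take a
solution through this point as in Lemma \ref{lemma_variation}\,(i). At $t=t_0$
use the coordinates $c=y$, $\eta_1=v-v_0$, and write $x=X(v,y)$. From now on the
subscripts $v$, $y$ denote derivatives in these coordinates. Put
\[
\omega=\Delta u,\qquad \Omega=X_v\,\omega,\qquad P=p-x\,y,\qquad Q=P_v\,\omega-q .
\]
We have $\J(f,g)=(f_v\,g_y-f_y\,g_v)/X_v$ and $V(f)=2\,X\,f_v/X_v+\J(f,P)$.
Therefore $V(v)=(2\,X+P_y)/X_v$ and $V(y)=-P_v/X_v$. The second equation of
\eqref{IMHD_covering} becomes
\begin{equation}
P_y=G_1\,X_v-2\,X,
\label{P_equation}
\end{equation}
and the fourth one becomes
\[
-q_y=X_v\,\left(G_1\,\omega_v+(2-G_1'-G_2)\,\omega+G_3\right)-P_v\,\omega_y .
\]
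By \eqref{P_equation}, $P_{vy}=G_1\,X_{vv}+(G_1'-2)\,X_v$. So the last equation
is equivalent to
\begin{equation}
Q_y=G_1\,\Omega_v-G_2\,\Omega+G_3\,X_v .
\label{Q_equation}
\end{equation}

Let $f_1,f_2\in\mathbb{R}[[v-v_0]]$ solve the system
\begin{equation}
G_1\,f_1'-2\,f_1=0,\qquad G_1\,f_2'-G_2\,f_2+G_3\,f_1'=0 .
\label{f_system}
\end{equation}
Since $G_1(v_0)\neq0$, the values $f_1(v_0)$ and $f_2(v_0)$ are arbitrary. Make
the variation
\[
X\mapsto X+\varepsilon\,\chi(y)\,f_1,\qquad
\Omega\mapsto\Omega+\varepsilon\,\chi(y)\,f_2,
\]
and keep $P$, $Q$. Equations \eqref{P_equation} and \eqref{Q_equation} still
hold. For small $\varepsilon$ we recover $v$ by inverting $x=X(v,y)$, then $u$
from $\Delta u=\Omega/X_v$ with unchanged Cauchy data, and then $p$, $q$ from
$P$, $Q$. This is a family of initial data as in Lemma
\ref{lemma_variation}\,(ii).

The images satisfy \eqref{P_equation}, \eqref{Q_equation} with $\tilde G_i$ in
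place of $G_i$ and with the same $X$, $\Omega$. They do not depend on
$\varepsilon$ near the ends of $I$. Subtract the equations with $\varepsilon=0$
and integrate over $I$. We find that every solution to \eqref{f_system} also
solves \eqref{f_system} with $\tilde G_i$ in place of $G_i$.

Now evaluate both systems at $v_0$. A solution with $f_1(v_0)=1$ has
$f_1'(v_0)\neq0$, and it gives $\tilde G_1(v_0)=G_1(v_0)$. The solution with
$f_1=0$ and $f_2(v_0)=1$ then gives $\tilde G_2(v_0)=G_2(v_0)$. Returning to the
first solution, we get $\tilde G_3(v_0)=G_3(v_0)$.
\hfill $\Box$

\vskip 7pt
The problem posed in \cite[\S~6]{M} concerns the four-parameter system (19) of
that paper with $\mu_0=1$, that is,
\begin{equation}
\left\{
\begin{array}{lcl}
p_t&=&\J(u,p)+\E(u),\\
0&=&\J(v,p)+\E(v)+\mu_1\,v+\mu_2,\\
q_t&=&\J(u,q)+\J(\Delta v,p)+\E(\Delta v),\\
0&=&\J(v,q)+\J(\Delta u,p)+\E(\Delta u)+\mu_1\,\Delta u+\mu_3 .
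\end{array}
\right.
\label{mu_covering}
\end{equation}
The answer is that all three parameters are non-removable, except along one line
in the parameter space.

\begin{theorem}
\label{thm_mu}
The coverings \eqref{mu_covering} with distinct triples $(\mu_1,\mu_2,\mu_3)$ and
$(\tilde\mu_1,\tilde\mu_2,\tilde\mu_3)$ are equivalent if
$(\mu_1,\mu_2)=(\tilde\mu_1,\tilde\mu_2)=(2,0)$. In all other cases they are not
even locally equivalent.
\end{theorem}
\noindent
Proof. System \eqref{mu_covering} is \eqref{IMHD_covering} with
\[
G_1=(2-\mu_1)\,v-\mu_2,\qquad G_2=2,\qquad G_3=\mu_3 .
\]
Let the two coverings be locally equivalent, and let, say,
$(\mu_1,\mu_2)\neq(2,0)$. Then $G_1$ has at most one zero. By Theorem
\ref{thm_IMHD_class}, $\tilde G_i=G_i$ on an interval, so the triples coincide.

Let $(\mu_1,\mu_2)=(2,0)$. Then $V(v)=0$, so $V=\beta\,\BB$ for a function
$\beta$ on the covering. Explicitly, $\beta=(p_x-y)/v_x$ where $v_x\neq0$, and
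$\beta=(p_y+x)/v_y$ where $v_y\neq0$. From $[\DD,V]=[\DD,\BB]=0$ we get
$\DD\beta=0$, and from \eqref{BV} we get $\BB\beta=2$. Hence the invertible
substitution $q\mapsto q-\frac12\,\mu_3\,\beta$ takes \eqref{mu_covering} to the
same system with $\mu_3=0$.
\hfill $\Box$

\section{Concluding remarks}

We have shown that {\sc rmhd} and the full three-dimensional equations of ideal
magnetohydrodynamics admit Lax representations with any prescribed number of
independent non-removable parameters. Within each family, the existence of a
morphism corresponds exactly to the divisibility of polynomials. For {\sc imhd}
the family \eqref{IMHD_covering} contains three functions that are non-removable
wherever $G_1\neq0$, and Theorem \ref{thm_mu} classifies the coverings
\eqref{mu_covering} completely.

These results concern differential coverings, and we do not claim that the
equations can be solved by an inverse scattering method. The construction uses
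only the frozen-in property of the magnetic field and the form of the momentum
equation, and it works for every barotropic equation of state. This suggests some
caution in reading a non-removable parameter in an infinite-dimensional covering
as a sign of integrability.

It remains to be seen whether the classification extends to non-barotropic flows
and to Hall magnetohydrodynamics. It would also be of interest to find out how
the nonlocal conservation laws in $\varpi_L$ depend on the roots of $L$.

\end{document}
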